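\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\calC{{\mathcal C}}
\def\calF{{\mathcal F}}
\def\calM{{\mathcal M}}
\def\calR{{\mathcal R}}
\def\calS{{\mathcal S}}
\def\one{{\mathbf 1}}
\def\so{{\mathfrak{so}}}
\def\sdim{\operatorname{sdim}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Koszul algebras and unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every gluing of two lattices into a positive definite unimodular lattice is categorified by a finite dimensional Koszul algebra with a simple-preserving duality. This extends the construction of Dancso and Licata for the cut and flow lattices of a graph, and answers their question about the Leech and Niemeier lattices. If only the unimodular lattice is prescribed, then no sign grading is needed and global dimension four suffices. Four is best possible for every lattice other than $\Z^n$. Without signs, the duality can be an involution exactly when the lattice has a characteristic vector whose norm equals the rank. We also determine all Euler forms of finite dimensional Koszul algebras of finite global dimension.
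\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gluing and Grothendieck groups}
Call an algebra {\em homologically finite} if it is finite dimensional and has finite global dimension. The Euler form on its Grothendieck group is then unimodular, and when the form is symmetric the Grothendieck group is a unimodular lattice. One may ask which lattices, and which constructions of lattices, arise in this way. A basic construction is {\em gluing}, which assembles a unimodular lattice from two sublattices that are each other's orthogonal complements. For example, the flow and cut lattices of a graph with $n$ edges glue to $\Z^n$ \cite{BHN}.

Dancso and Licata \cite{DL} categorified this example. From a graph with a spanning tree they built a Koszul algebra with Grothendieck group $\Z^n$, in which projective modules span the flows and simple modules span the cuts. Koszul duality exchanges the two. Their algebra has a {\em duality}, that is, a graded anti-automorphism fixing the vertex idempotents, and this makes the graded Grothendieck group a $q$-lattice. The algebra is also {\em signed}: it has a $\Z_2$-grading, and odd dimensions are counted negatively. They asked whether other unimodular lattices, in particular the Leech and Niemeier lattices, have a homologically finite origin.

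The algebras of \cite{DL} are quasi-hereditary, and a quasi-hereditary algebra with symmetric Euler form only ever gives $\Z^n$. The closest general result we know is due to Orlov \cite{Or}: every matrix in $SL_n(\Z)$ is the Euler form of a smooth DG algebra. That result provides neither an ordinary algebra nor a duality. Our main result, Theorem~\ref{thm:glue}, extends the categorification of \cite{DL} to every gluing for which it can hold. We write $K(A)$ for the Grothendieck group at $q=1$.

\begin{theorem*}
Let $\calF$ and $\calC$ be mutual orthogonal complements in a positive definite unimodular lattice $L$. There is a homologically finite signed Koszul algebra $A$ with an involutive duality such that $K(A)\cong L$, with $\calF$ spanned by indecomposable projectives and $\calC$ by the complementary simples. The Koszul dual exchanges $\calF$ and $\calC$. Conversely, the existence of a duality forces $K(A)$ to be positive definite.
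\end{theorem*}

\subsection{Removing the signs}
For the question about the Leech lattice one would prefer an unsigned algebra, for which the pairing of two projectives is the dimension of a Hom space. Theorems~\ref{thm:four} and~\ref{thm:inv} describe what is possible.

\begin{theorem*}
Every positive definite unimodular lattice $L$ of rank $n$ is $K(A)$ for a finite dimensional unsigned Koszul algebra with a duality and global dimension at most four. If $L\not\cong\Z^n$, four cannot be lowered.

There is a homologically finite unsigned algebra with $K(A)\cong L$ and an involutive duality if and only if $L$ has a characteristic vector of norm $n$. For the Leech lattice and the other Niemeier lattices, such an algebra can be chosen Koszul of global dimension four.
\end{theorem*}

If no duality is required, indefinite lattices occur too. Theorem~\ref{thm:forms} shows that a bilinear form on $\Z^n$ is the Euler form of a homologically finite unsigned Koszul algebra if and only if it has determinant $1$ and some vector has positive norm.

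\subsection{Plan}
In Section~\ref{sec:alg} we construct Koszul algebras whose Cartan matrices have the form $M^tM$ with $M$ not integral. They behave like monomial algebras in which arrows have fractional multiplicities. The construction was suggested by the two-layer normal form of one dimensional quantum cellular automata \cite{GNVW}. In Section~\ref{sec:lat} we show that these matrices give all positive definite unimodular lattices. The argument combines Kneser's use of strong approximation with Ratner's theorem, which was applied to definite lattices by Ellenberg and Venkatesh \cite{EV}. Section~\ref{sec:main} contains the proofs of the theorems above, and ends with what remains open.

\section{Algebras with fractional arrows}\label{sec:alg}

\subsection{Conventions}
Let $R=\C^n$, with primitive idempotents $e_1,\dots,e_n$. Our algebras are graded, $A=\bigoplus_{m\ge0}A_m$ with $A_0=R$, and have a second grading by $\Z_2$, called parity, for which $R$ is even. We say $A$ is {\em unsigned} if it is entirely even. Write $\sdim$ for even dimension minus odd dimension, and define the Cartan matrix by
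$$C_A(q)_{ij}=\sum_m q^m\sdim e_iA_me_j.$$
Vectors in $\Z^n$ are columns, the standard basis is $\varepsilon_1,\dots,\varepsilon_n$, and $\one=\sum\varepsilon_i$.

Suppose $A$ is homologically finite. Let $K_q(A)$ be the Grothendieck group of finite dimensional graded modules, with the degree shift acting by $q$ and the parity shift by $-1$. This is the specialisation $t=-1$ of \cite{DL}. The projectives $P_i=Ae_i$ form a basis, in which the graded Euler form has matrix $C_A(q)$. The simples $S_j$ satisfy $\langle P_i,S_j\rangle=\delta_{ij}$. Setting $q=1$ gives $K(A)$.

A {\em duality} is an anti-automorphism $\sigma$ which preserves both gradings and fixes every $e_i$. It is {\em involutive} if $\sigma^2=1$. Twisting the linear dual of a module by $\sigma$ gives a contravariant equivalence which fixes the simples. This induces a $q$-antilinear involution $x\mapsto x^*$ of $K_q(A)$, trivial at $q=1$, with $\langle x,y\rangle=\langle y^*,x^*\rangle$. Thus $K_q(A)$ is a unimodular $q$-lattice in the sense of \cite{DL}.

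\begin{lemma}\label{lem:pos}
If $A$ is homologically finite then $\det C_A(q)=1$. If in addition $C_A(q)$ is symmetric, as it is when $A$ has a duality, then it is positive definite for all real $q$.
\end{lemma}

\begin{proof}
The first statement is Wilson's \cite{Wi}: projective resolutions of the simples invert $C_A(q)$ over $\Z[q]$, and $C_A(0)=I$. The second follows by continuity from $q=0$.
\end{proof}

Let $A=T_R(V)/(\calR)$ be quadratic, and let $\calR_k\subset V^{\otimes m}$ be the relations in positions $k,k+1$. Then $A_m=V^{\otimes m}/\sum_k\calR_k$ and $(A^!_m)^*=\bigcap_k\calR_k$. Call $A$ {\em split} if every $V^{\otimes m}$ is a direct sum of sub-bimodules, in such a way that each $\calR_k$ is a sum of some of them. A split algebra is Koszul; this is Backelin's criterion \cite[Chapter 2]{PP}. Indeed, in degree $m>0$ each summand occurs in no term of the Koszul complex or in exactly two consecutive terms, where it cancels. The global dimension of a Koszul algebra is the largest $m$ with $A_m^!\neq0$ \cite{BGS}.

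For quadratic $A$ and $B$, let $A\star B$ have generators $A_1\oplus B_1$, with the relations of $A$, the relations of $B$, and $B_1\otimes_RA_1$. This is a twisted tensor product of the kind used in \cite{Or}. As a bimodule $A\star B\cong A\otimes_RB$, and similarly for its quadratic dual. Hence
$$C_{A\star B}=C_AC_B.$$
If $A$ and $B$ are split and homologically finite, then so is $A\star B$: decompose a tensor power of $A_1\oplus B_1$ into words in $A_1$ and $B_1$, and split each run. The algebra with a single arrow between vertices $i\ne j$ is split, with Cartan matrix $I\pm q\varepsilon_i\varepsilon_j^t$ according to the parity of the arrow.

\subsection{The algebra of a system of cores}

\begin{definition}
A {\em core} is a triple $\alpha=(d_\alpha,X_\alpha,Y_\alpha)$, where $d_\alpha\geq1$ is an integer and $X_\alpha,Y_\alpha$ are finite dimensional $\Z_2$-graded $R$-modules with disjoint supports. Its {\em mirror} is $\bar\alpha=(d_\alpha,Y_\alpha,X_\alpha)$. Given cores $\alpha_1,\dots,\alpha_r$, we call these and their mirrors the $2r$ {\em types}. The cores form a {\em system} if, for all types $\alpha,\beta$, the even and odd parts of $Y_\alpha\otimes_RX_\beta$ have dimension divisible by $d_\alpha d_\beta$.
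\end{definition}

Fix a system. Let $D_\alpha=D_{\bar\alpha}$ be an even vector space of dimension $d_\alpha$. Choose graded vector spaces $N_{\alpha\beta}$ and parity preserving {\em junction isomorphisms}
$$Y_\alpha\otimes_RX_\beta\cong D_\alpha\otimes N_{\alpha\beta}\otimes D_\beta.$$
Unadorned tensor products are over $\C$. The space of arrows is $V=\bigoplus_\alpha V_\alpha$, summed over types, where $V_\alpha=X_\alpha\otimes D_\alpha^*\otimes Y_\alpha$.

Each type $\alpha$ has two {\em letters}, $\alpha'$ and $\alpha''$, with weights
$$\lambda_{\alpha'}=1/d_\alpha,\qquad \lambda_{\alpha''}=d_\alpha-1/d_\alpha.$$
Let $H_{\alpha'}$ be the scalars and $H_{\alpha''}$ the traceless elements of $\operatorname{End}D_\alpha$, viewed in either $D_\alpha^*\otimes D_\alpha$ or $D_\alpha\otimes D_\alpha^*$. Note that $\dim H_s=d_\alpha\lambda_s$ for both letters $s$ of $\alpha$. Order the $4r$ letters by
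$$\alpha_r''<\bar\alpha_r'<\dots<\alpha_1''<\bar\alpha_1'<\alpha_1'<\bar\alpha_1''<\dots<\alpha_r'<\bar\alpha_r''.$$
Taking mirrors reverses this order. The junction isomorphisms give
\begin{equation}\label{eq:two}
V_\alpha\otimes_RV_\beta=\bigoplus_{s,t}X_\alpha\otimes H_s\otimes N_{\alpha\beta}\otimes H_t\otimes Y_\beta,
\end{equation}
where $s$ and $t$ run over the letters of $\alpha$ and $\beta$. The {\em algebra of the system} is $A=T_R(V)/(\calR)$, where $\calR$ is the sum of all summands in \eqref{eq:two} with $s\ge t$.

\begin{proposition}\label{prop:alg}
The algebra $A$ is split, and $A_m=A_m^!=0$ for $m>4r$. Let $a_j,b_j$ be the superdimension vectors of $X_{\alpha_j},Y_{\alpha_j}$, and let $d_j=d_{\alpha_j}$. Then $C_A(q)=M(q)^tM(q)$, where $M=M_1\cdots M_r$ and
$$M_j(q)=\Big(I+\frac q{d_j}\,a_jb_j^t\Big)\Big(I+q\Big(d_j-\frac1{d_j}\Big)b_ja_j^t\Big).$$
\end{proposition}

\begin{proof}
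Fix $m\ge2$ and types $\beta_1,\dots,\beta_m$. Using every junction isomorphism, we have
$$V_{\beta_1}\otimes_R\dots\otimes_RV_{\beta_m}=X_{\beta_1}\otimes Z_1\otimes N_{\beta_1\beta_2}\otimes Z_2\otimes\dots\otimes Z_m\otimes Y_{\beta_m}.$$
Writing $D$ for $D_{\beta_k}$ in the $k$-th slot, $Z_1=D^*\otimes D$, $Z_m=D\otimes D^*$, and $Z_k=D\otimes D^*\otimes D$ for $1<k<m$.

Let $s^-<s^+$ be the letters of $\beta_k$. For $k=1,m$ put $Z_k^s=H_s$. For the other $k$ put
$$Z_k^{s^-}=H_{s^-}\otimes D,\qquad Z_k^{s^+}=D\otimes H_{s^+}.$$
We claim that $Z_k=Z_k^{s^-}\oplus Z_k^{s^+}$. This is clear at the ends. In the middle, contraction of the first two factors of $D\otimes D^*\otimes D$ has kernel $\mathfrak{sl}(D)\otimes D$, and maps $D\otimes\C\,\mathrm{id}$ isomorphically onto $D$. This proves the claim when $s^-=\beta_k''$, and the other case is symmetric. Hence $V^{\otimes m}$ is a direct sum indexed by sequences of letters $(s_1,\dots,s_m)$.

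The condition $s\ge t$ survives increasing $s$ and decreasing $t$. So the relations in \eqref{eq:two} form a sum of subspaces in which the left factor is $H_{s^+}$ or all of $D_\alpha^*\otimes D_\alpha$, and the right factor is $H_{t^-}$ or all of $D_\beta\otimes D_\beta^*$. It follows that $\calR_k$ is exactly the sum of the summands with $s_k\ge s_{k+1}$. Thus $A$ is split. The summands surviving in $A_m$ are the strictly increasing sequences. Those in $(A_m^!)^*$ are the decreasing sequences, and these must decrease strictly since $N_{\alpha\alpha}=0$. This gives the bound $4r$.

Finally, $\dim Z_k^s$ equals $d_{\beta_k}\lambda_s$ at the ends and $d_{\beta_k}^2\lambda_s$ in the middle. Absorb these powers of $d_{\beta_k}$ into the adjacent spaces $N$. The superdimension matrix of the summand $(s_1,\dots,s_m)$ is then $\prod_k\lambda_{s_k}x_{s_k}y_{s_k}^t$, where $x_s,y_s$ are the superdimension vectors of the two modules in the type of $s$. In degree one, the two weights of $\alpha$ add up to $d_\alpha$. Hence $C_A(q)=\prod_s(I+q\lambda_sx_sy_s^t)$, with the letters in increasing order, and this product is $M^tM$.
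\end{proof}

\subsection{Dualities}

\begin{definition}
A vector $x\in\Z^n$ is {\em $d$-admissible} if $(x\cdot\one)/d$ and $|x|^2/d^2$ are integers of the same parity. Let $X$ be a $\Z_2$-graded $R$-module with dimension vector $x^+$ and superdimension vector $x^-$. For $\epsilon=\pm$, we say $X$ is {\em $(d,\epsilon)$-balanced} if $x^\epsilon$ is $d$-admissible and
$$|x^+|^2\equiv|x^-|^2\pmod{4d^2},\qquad 2d\,|x^\epsilon\cdot\one|\le|x^+|^2+|x^-|^2.$$
\end{definition}

The inequality is automatic if all nonzero entries of $x^+$ are at least $2d$. The even and odd parts of $X\otimes_RX$ have dimensions $(|x^+|^2\pm|x^-|^2)/2$, so a single core with balanced modules is a system.

\begin{lemma}\label{lem:dual}
The junction isomorphisms can be chosen so that the following hold.
\begin{enumerate}
\item If $X_{\alpha_j}$ and $Y_{\alpha_j}$ are $(d_j,+)$-balanced for all $j$, then $A$ has an involutive duality.
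\item If $r=1$ and both modules are $(d_1,-)$-balanced, then the unsigned algebra obtained from $A$ by forgetting parity has a duality of order dividing four.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ denote the parity operator. In case (1), define $\sigma:V_\alpha\to V_{\bar\alpha}$ for every type by $x\otimes\xi\otimes y\mapsto y\otimes\xi\otimes x$. In case (2) use this formula on $V_{\alpha_1}$, and use $y\otimes\xi\otimes x\mapsto\phi x\otimes\xi\otimes\phi y$ on $V_{\bar\alpha_1}$. Extend $\sigma$ to an anti-automorphism of $T_R(V)$, of order dividing two or four respectively. It suffices to arrange that $\sigma$ maps the summand $(s,t)$ of \eqref{eq:two} onto the summand $(\bar t,\bar s)$.

If $\beta\ne\bar\alpha$, the junctions $(\alpha,\beta)$ and $(\bar\beta,\bar\alpha)$ are distinct. Choose one isomorphism freely and obtain the other by reversing the factors. In case (2) these junctions are zero.

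The remaining junctions have the form $X\otimes_RX$ with $X$ balanced. Put $\rho(x\otimes x')=x'\otimes x$ in case (1) and $\rho(x\otimes x')=x'\otimes\phi x$ in case (2). The map induced by $\sigma$ on the junction is $\rho^{\pm1}$. Together with $\Pi=\phi\otimes\phi$, the operator $\rho$ defines an action of $\Z_2\times\Z_2$ in case (1), and of $\Z_4$ in case (2). With $h=x^\epsilon\cdot\one$, the character at $(1,\Pi,\rho,\rho\Pi)$ is
$$(|x^+|^2,\ |x^-|^2,\ h,\ h).$$
Let the same group act on $D\otimes D$, with $\rho$ as the flip and $\Pi$ trivially. This has character $(d^2,d^2,d,d)$. The quotient of the two characters contains the four irreducible characters with multiplicities
$$\frac{|x^+|^2+|x^-|^2\pm2dh}{4d^2},\qquad\frac{|x^+|^2-|x^-|^2}{4d^2}\quad\text{(twice)}.$$
These are non-negative integers because $X$ is balanced. So there is a representation $N$ and an equivariant isomorphism $X\otimes_RX\cong D\otimes N\otimes D$, in which $\rho$ exchanges the two copies of $D$. It preserves parity, as $\Pi$ is the parity operator, and it has the required property.
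\end{proof}

\begin{example}
Let $n=8$, $d=2$, $a=(1^4,0^4)$ and $b=(0^4,1^4)$. The unsigned algebra of this core has $64$ arrows, and
$$C_A(q)=I+(15q^2+36q^4)\,aa^t+q^2\,bb^t+(2q+6q^3)(ab^t+ba^t).$$
At $q=1$ the diagonal entries are $52$ and $2$. So $K(A)$ is even, positive definite and unimodular, that is, $K(A)\cong E_8$. Gradings with superdimensions $(1,1,1,-1)$ on each support are $(2,-)$-balanced, so $A$ can be given a duality.
\end{example}

\section{Unimodular lattices from cores}\label{sec:lat}

Let $a,b\in\Z^n$ have disjoint supports, and suppose that $\nu_a=|a|^2/d^2$ and $\nu_b=|b|^2/d^2$ are integers. Put
$$P=ab^t/d,\qquad Q=(I+P)(I-P^t),\qquad\Lambda(d,a,b)=Q\,\Z^n\subset\Q^n.$$
Then $\det Q=1$ and
\begin{equation}\label{eq:gram}
Q^tQ=I+(d^2\nu_a\nu_b^2-\nu_b)\,aa^t+\nu_a\,bb^t-d\nu_a\nu_b\,(ab^t+ba^t),
\end{equation}
so this lattice is unimodular. For a single core, $M(1)=Q(I+d\,ba^t)$ in Proposition~\ref{prop:alg}, and hence $K(A)\cong\Lambda(d,a,b)$. In general $K(A)\cong M(1)\Z^n$. The goal of this section is to show that every positive definite unimodular lattice arises. For $n\le7$ the only one is $\Z^n$, so we assume $n\ge8$. A subscript $\ell$ or $p$ denotes completion at that prime.

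\subsection{Local considerations}
Recall that $u\in L$ is {\em characteristic} if $\langle u,x\rangle\equiv\langle x,x\rangle\pmod 2$ for all $x\in L$. We first construct a lattice with the right local structure.

\begin{lemma}\label{lem:seed}
Suppose that $\delta^2\mid n$, that $2\delta^2\mid n$ if $\delta$ is even, and that $(n,\delta)\ne(9,3)$. There are a partition $J_0\sqcup J_1$ of $\{1,\dots,n\}$ into parts of size at least four, and $\delta$-admissible vectors $a^0\in\Z^{J_0}$, $b^0\in\Z^{J_1}$, such that $\Lambda=\Lambda(\delta,a^0,b^0)$ contains $\one/\delta$ as a primitive vector. If $\delta$ is even then $\Lambda$ is even, and otherwise $\Lambda_2=\Z_2^n$.
\end{lemma}

\begin{proof}
For $\delta=1$ take $a^0=b^0=0$. Otherwise take $|J_1|=2\delta$, pick $i\in J_0$ and $j\in J_1$, and set
$$a^0=\one_{J_0}+\delta\varepsilon_i,\qquad b^0=\one_{J_1}-\delta\varepsilon_j.$$
Then $(b^0\cdot\one)/\delta=\nu_{b^0}=1$. Also $s:=(a^0\cdot\one)/\delta=n/\delta-1$ and $\nu_{a^0}=n/\delta^2+1$, which have the same parity. The pairings of $\one$ with the columns of $Q$ are the entries of
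$$Q^t\one=\one+sb^0-(1+\delta s)a^0.$$
Since $s\equiv-1\pmod\delta$, all of them are divisible by $\delta$. At the indices in $J_0\setminus\{i\}$ they equal $-\delta s$. So $\one/\delta$ lies in $\Lambda$ and is primitive at the primes dividing $\delta$. At all other primes $\Lambda_\ell=\Z_\ell^n$. If $\delta$ is even, then $\nu_{a^0}$, $\nu_{b^0}$ and the entries of $a^0+b^0$ are odd, so \eqref{eq:gram} has even diagonal.
\end{proof}

We use the following standard facts \cite[\S\S92--93]{OM}, \cite[Chapter 15]{CS}. An even unimodular $\Z_\ell$-lattice is determined by its rank and determinant, and it contains a hyperbolic plane if its rank is at least three. (For odd $\ell$, every lattice counts as even.) Positive definite unimodular $\Z$-lattices of the same rank and parity are isometric at every prime.

\begin{lemma}\label{lem:local}
Let $w$ be a primitive vector in a unimodular $\Z_\ell$-lattice $T$ of rank $n$. Suppose that $T$ is even or that $w$ is characteristic. Then $w^\perp$ contains a hyperbolic plane, and the pair $(T,w)$ is determined by $\langle w,w\rangle$ and the rank, determinant and parity of $T$.
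\end{lemma}

\begin{proof}
In both cases $w^\perp$ is even. If $\langle w,w\rangle$ is a unit, then $T=\Z_\ell w\oplus w^\perp$ and we are done. Otherwise choose $x$ with $\langle x,w\rangle=1$. The span $B$ of $w$ and $x$ is unimodular, and $B^\perp$ is even unimodular, so it contains a hyperbolic plane. By adding an element of that plane to $x$, we can make $\langle x,x\rangle$ equal to $0$ if $T$ is even, and to $1$ if $T$ is odd. For this new $x$, both summands of $T=B\oplus B^\perp$ are determined.
\end{proof}

\subsection{Unipotent orbits}
We need Ratner's orbit closure theorem \cite{Ra} in the arithmetic form given by Tomanov \cite[Theorem 1]{To}. For a finite set $\calS$ of primes, write $\Q_\calS=\R\times\prod_{p\in\calS}\Q_p$.

\begin{theorem*}[Ratner, Tomanov]
Let $\mathbf G$ be a connected algebraic group over $\Q$, and $\Gamma$ an $\calS$-arithmetic lattice in $\mathbf G(\Q_\calS)$. Let $U\subset\mathbf G(\Q_\calS)$ be generated by one-parameter unipotent subgroups. Then there are a connected $\Q$-subgroup $\mathbf H$ and a finite index subgroup $H'\subset\mathbf H(\Q_\calS)$ containing $U$, such that the closure of $\Gamma U$ is $\Gamma H'$.
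\end{theorem*}

For a subspace $W\subset\Q^n$, we let $O(W)$ act trivially on $W^\perp$.

\begin{proposition}\label{prop:dense}
Let $\dim W\ge6$, and let $\Lambda,L\subset\Q^n$ be integral lattices of full rank. Suppose that for every prime $\ell$, we have $L_\ell\in O(W_\ell)\Lambda_\ell$ and $\Lambda_\ell\cap W_\ell$ contains a hyperbolic plane. For $p\in\calS$, let $\omega_p\in\so(W_p)$ satisfy $\omega_p^2=0$. Suppose that no proper rational Lie subalgebra $\mathfrak h\subset\so(W)$ has $\omega_p\in\mathfrak h\otimes\Q_p$ for all $p\in\calS$.

Then there are $t_p\in\Q_p$ such that $L$ is isometric to the lattice with completions $(I+t_p\omega_p)\Lambda_p$ for $p\in\calS$, and $\Lambda_\ell$ for $\ell\notin\calS$.
\end{proposition}

\begin{proof}
Let $\mathbf G=\operatorname{Spin}(W)$, and let $\A_f$ be the finite adeles. The hyperbolic plane is an orthogonal summand of $\Lambda_\ell$. So the stabiliser of $\Lambda_\ell$ in $O(W_\ell)$ contains a reflection, and contains rotations with any unit as spinor norm. In particular $L=g\Lambda$ with $g\in SO(W)(\A_f)$. Every positive rational number is a spinor norm from $SO(W)$, and $\A_f^\times=\Q_{>0}\hat\Z^\times$. After replacing $L$ by an isometric lattice, we may therefore take $g\in\mathbf G(\A_f)$. By strong approximation \cite[Theorem 7.12]{PR}, the subgroup $\mathbf G(\Q)\prod_{p\in\calS}\mathbf G(\Q_p)$ is dense in $\mathbf G(\A_f)$. So we may also assume that $g$ is trivial outside $\calS$.

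Let $\Gamma\subset\mathbf G(\Q)$ be the stabiliser of all $\Lambda_\ell$ with $\ell\notin\calS$. It is an $\calS$-arithmetic lattice. Let $U$ be the product of the lifts to $\mathbf G$ of the groups $I+\Q_p\omega_p$, and apply the theorem above. The Lie algebra of $\mathbf H$ is rational and contains each $\omega_p$ after extending scalars, so $\mathbf H=\mathbf G$. The group $\mathbf G(\R)$ is compact and connected, and each $\mathbf G(\Q_p)$ is generated by unipotent elements \cite[Theorem 7.6]{PR}. Hence $\mathbf G(\Q_\calS)$ has no proper subgroup of finite index, and $\Gamma U$ is dense. The stabiliser of $\prod_{p\in\calS}\Lambda_p$ is open, so $g=\gamma uk$ with $\gamma\in\Gamma$, $u\in U$ and $k$ in this stabiliser. Then $\gamma^{-1}L$ is the required lattice.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $W_0,W_1\subset\Q^n$ be orthogonal subspaces of dimension at least three. For all but finitely many $p$ there are isotropic vectors $a\in(W_0)_p$ and $b\in(W_1)_p$ with the following property. Every rational Lie subalgebra of $\so(\Q^n)$ whose extension to $\Q_p$ contains $\omega=ab^t-ba^t$ contains $\so(W_0\oplus W_1)$.
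\end{lemma}

\begin{proof}
For almost all $p$ both spaces are isotropic. In suitable coordinates each has the form $2x_1x_2+\psi(z)$ with $\psi\neq0$, and the vectors $(1,-\psi(z)/2,z)$ are isotropic. A nonzero linear form restricts to a nonzero polynomial in $z$. As $\Q_p$ is uncountable, there is an isotropic vector outside any countable family of hyperplanes. Choose $a$ outside all rational hyperplanes. Then choose $b$ with $\beta(a,b)\ne0$ for every nonzero rational bilinear form $\beta$ on $W_0\times W_1$. Now $\omega$ lies in no proper rational subspace of $W_0\wedge W_1$. Finally, $W_0\wedge W_1$ generates $\so(W_0\oplus W_1)$.
\end{proof}

\subsection{Reaching every lattice}

\begin{proposition}\label{prop:reach}
Let $L$ be a positive definite unimodular lattice of rank $n\geq 8$.
\begin{enumerate}
\item We have $L\cong\Lambda(d,a,b)$, where $d=\delta p^k$ with $\delta\in\{1,2\}$ and $p$ an odd prime, and where $a,b$ are $\delta$-admissible.
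\item If $L$ has a characteristic vector of norm $n$, then $L\cong M_1(1)M_2(1)\Z^n$ for a system of two unsigned cores with $a_j,b_j$ both $d_j$-admissible.
\item If $L$ is even of rank $24$, then $L\cong\Lambda(d,a,b)$ with $a,b$ both $d$-admissible.
\end{enumerate}
In each case the vectors can be taken non-negative, with their nonzero entries as large as we wish while the integers $d,d_j$ stay fixed.
\end{proposition}

\begin{proof}
(1) Take $\delta=1$ if $L$ is odd. Take $\delta=2$ if $L$ is even, in which case $8\mid n$. Let $\Lambda$ be given by Lemma~\ref{lem:seed}. It is isometric to $L$ at every place, so by the Hasse--Minkowski theorem we may assume $L\subset\Q^n$. Apply Lemma~\ref{lem:generic} to $W_i=\Q^{J_i}$ and an odd prime $p$, and then Proposition~\ref{prop:dense} to $W=\Q^n$. The hyperbolic planes come from Lemma~\ref{lem:local} applied to $\one/\delta$.

Write $t_p\omega_p=P'-P'^t$, where $P'=a'b'^t/p^k$ and $a'\in\Z_p^{J_0}$, $b'\in\Z_p^{J_1}$ are isotropic. Then $I+t_p\omega_p=(I+P')(I-P'^t)$. Put $d=\delta p^k$. By the Chinese remainder theorem, choose $a\in\Z^{J_0}$ and $b\in\Z^{J_1}$ with large positive entries, such that
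\begin{equation}\label{eq:crt}
(a,b)\text{ is close to }(p^ka^0,b^0)\text{ at each prime dividing }\delta,\text{ and to }(\delta a',b')\text{ at }p.
\end{equation}
Then $ab^t/d$ is close to $a^0(b^0)^t/\delta$ and to $P'$ respectively. Stabilisers of lattices are open, so if the approximation is good enough, $\Lambda(d,a,b)$ has the completions given by Proposition~\ref{prop:dense}. Moreover $d^2$ divides $|a|^2$ and $|b|^2$, and $a,b$ are $\delta$-admissible.

(2) Write the characteristic vector as $u=\delta w$ with $w$ primitive. If $\delta$ is odd then $w$ is characteristic and $L$ is odd. If $\delta$ is even then $L$ is even. In both cases the divisibility hypotheses of Lemma~\ref{lem:seed} hold. If $(n,\delta)=(9,3)$, then $L=\Z w\oplus E_8$, and we replace $u$ by the primitive vector $w+2\alpha$, with $\alpha$ a root of $E_8$. By Lemma~\ref{lem:local}, the pairs $(L_\ell,u)$ and $(\Lambda_\ell,\one)$ are isometric for all $\ell$. By the theorems of Hasse--Minkowski and Witt, we may assume that $L\subset\Q^n$ and $u=\one$. Then $L_\ell\in O(W_\ell)\Lambda_\ell$ for $W=\one^\perp$.

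Apply Lemma~\ref{lem:generic} to $W_i=\Q^{J_i}\cap\one^\perp$, at a prime $p\nmid2\delta$. Apply it again, at another prime $p'\nmid 2\delta$, to a different partition into two parts of size at least four. The two resulting spaces $W_0\oplus W_1$ are distinct hyperplanes of $W$. For a hyperplane $W'$, the subalgebra $\so(W')$ is maximal in $\so(W)$, since the quotient is the irreducible module $W'$. So Proposition~\ref{prop:dense} applies with $\calS=\{p,p'\}$.

Choose $(d_1,a_1,b_1)$ as in \eqref{eq:crt}, with $a_1,b_1$ also close to $0$ at $p'$. Choose $(d_2,a_2,b_2)$ with $d_2$ a power of $p'$ by approximating the $p'$-adic data, with $a_2,b_2$ close to $0$ at the primes dividing $d_1$. All the $p$-adic and $p'$-adic vectors are orthogonal to $\one$, so $a_j,b_j$ are $d_j$-admissible. The vectors $a_1,b_1$ are divisible by $d_2$, and $a_2,b_2$ by $d_1$, so we have a system. Away from $p'$, the matrix $M_2(1)$ is integral of determinant one. At $p'$, the matrix $M_1(1)$ is close to $I$. Hence $M_1(1)M_2(1)\Z^n$ has the required completions.

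(3) Take $\delta=2$, so that $|J_1|=4$. The lattice $\Lambda$ contains $\one/2$. It also contains $\one_{J_1}$, because $Q^t\one_{J_1}=\one_{J_1}-a^0$ is integral. These vectors span a lattice $B$ with Gram matrix $\left(\begin{smallmatrix}6&2\\2&4\end{smallmatrix}\right)$.

The lattice $L$ also contains a copy of $B$. If $L$ has roots, its root system has rank $24$ \cite[Chapter 16]{CS}, so there are four orthogonal roots $r_i$. We then take $r_1+r_2+r_3$ and $r_1+r_4$. In the Leech lattice take $(5,1^{23})/\sqrt8$ and $(4,-4,0^{22})/\sqrt8$. No even binary lattice has determinant $5$, so $B$ is primitive in both $L$ and $\Lambda$. By Witt's theorem over local rings \cite[\S4]{Kn}, an isometry between primitive sublattices of an even unimodular $\Z_\ell$-lattice extends to the whole lattice. As in (2), we may therefore assume that $L_\ell\in O(W_\ell)\Lambda_\ell$ for $W=B^\perp$. The lattice $\Lambda_\ell\cap W_\ell$ has rank $22$ and a discriminant group with at most two generators, so it contains a hyperbolic plane. Now $W=W_0\oplus W_1$ with $W_i=\Q^{J_i}\cap\one^\perp$. So a single prime suffices, and \eqref{eq:crt} gives $d$-admissible vectors.
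\end{proof}

\begin{corollary}\label{cor:exist}
Every positive definite unimodular lattice, of any rank, is $K(A)$ for a split algebra with $A_m=A_m^!=0$ for $m>4$. One can choose $A$ signed with an involutive duality, or unsigned with a duality of order dividing four.
\end{corollary}

\begin{proof}
For $n\le7$ take $A=R$. Otherwise use Proposition~\ref{prop:reach}(1), with nonzero entries at least $16p^k$. For $x=a$ and $x=b$, let $x'$ be supported on the support of $x$, with
$$x'\equiv x\pmod{16},\qquad x'\equiv0\pmod{p^k}.$$
Then $x'$ is $d$-admissible and $|x'|^2\equiv|x|^2\pmod{4d^2}$. If we choose $x'\geq x$ entrywise, there is a module with dimension vector $x'$ and superdimension vector $x$, and it is $(d,+)$-balanced. If we choose $0\le x'\le x$, there is a module with dimension vector $x$ and superdimension vector $x'$, and it is $(d,-)$-balanced. Apply Proposition~\ref{prop:alg} and the two parts of Lemma~\ref{lem:dual}, forgetting parity in the second case.
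\end{proof}

\section{Categorifying unimodular lattices}\label{sec:main}

\subsection{Gluings}
As in \cite{DL}, we reverse the parity of the generators when forming the Koszul dual of a signed algebra.

\begin{theorem}\label{thm:glue}
Let $\calF$ and $\calC$ be mutual orthogonal complements in a positive definite unimodular lattice $L$ of rank $n$, and let $f$ be the rank of $\calF$. There are a homologically finite signed Koszul algebra $A$ with an involutive duality, and an isometry $K(A)\cong L$, under which
$$\calF=\langle P_1,\dots,P_f\rangle,\qquad\calC=\langle S_{f+1},\dots,S_n\rangle.$$
There is also an isometry $K(A^!)\cong L$ under which $\calC=\langle P^!_{f+1},\dots,P^!_n\rangle$ and $\calF=\langle S^!_1,\dots,S^!_f\rangle$.
\end{theorem}

Lemma~\ref{lem:pos} shows that the hypothesis on $L$ is necessary.

\begin{proof}
Let $A'$ be the signed algebra of Corollary~\ref{cor:exist}, and identify $L$ with $\Z^n$ by means of its projectives. As $\calF$ is primitive, there is $T\in SL_n(\Z)$ whose first $f$ columns are a basis of $\calF$. Write $T$ as a product of matrices $I\pm\varepsilon_i\varepsilon_j^t$. Let $B$ be the corresponding $\star$-product of one-arrow algebras, and put
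$$A=B^{op}\star A'\star B.$$
This algebra is split and homologically finite. The duality of $A'$ extends to an involutive duality of $A$ which exchanges $B$ and $B^{op}$. Since $C_A(1)=T^tC_{A'}(1)T$, sending $P_i$ to the $i$-th column of $T$ is an isometry $K(A)\cong L$. The simples form the dual basis, so $S_{f+1},\dots,S_n$ span $\calF^\perp=\calC$.

The algebra $A^!$ is homologically finite and inherits the duality. Exactness of the Koszul complex, with our convention on parity, gives $C_{A^!}(q)=C_A(q)^{-1}$. Hence $P_i^!\mapsto S_i$ is an isometry $K(A^!)\cong K(A)$, and it sends $S_i^!$ to $P_i$.
\end{proof}

In $K_q(A)$, the same projectives and simples span mutual one-sided orthogonal complements with free quotients. So every gluing as in the theorem deforms to a gluing of $q$-lattices, as studied in \cite[Section 3]{DL}.

\subsection{Global dimension four}
From here on all algebras are unsigned.

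\begin{theorem}\label{thm:four}
For a lattice $L$ of rank $n$, the following are equivalent:
\begin{enumerate}
\item $L$ is positive definite and unimodular;
\item $L\cong K(A)$ for a homologically finite $A$ with $C_A(q)$ symmetric;
\item $L\cong K(A)$ for a Koszul algebra with a duality, with $A_5=0$ and global dimension at most four.
\end{enumerate}
If $L\not\cong\Z^n$, then no algebra as in (2) is quasi-hereditary, and every Koszul algebra as in (2) has global dimension at least four.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:exist} gives $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is clear, and Lemma~\ref{lem:pos} gives $(2)\Rightarrow(1)$.

If $A$ is quasi-hereditary, the Euler form is unitriangular in the basis of standard modules. Being symmetric, it is the identity in that basis, and $L\cong\Z^n$.

If $A$ is Koszul, the matrix polynomial $C_A(-q)^{-1}$ is the Cartan matrix of $A^!$, so its degree $g$ is the global dimension of $A$. Its leading coefficient is a nonzero symmetric matrix. Thus $x^tC_A(-q)^{-1}x$ has degree $g$ for some real vector $x$. By Lemma~\ref{lem:pos} this polynomial is positive on $\R$, so $g$ is even. Finally, algebras of global dimension at most two are quasi-hereditary \cite{DR}.
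\end{proof}

\subsection{Involutions and characteristic vectors}
The dualities used for Theorem~\ref{thm:four} have order dividing four. There is an obstruction to making them involutive. It is a variant of the trace formulas in \cite{Hap,Han}, and mirrors the M\"obius strip and Klein bottle relations of unoriented topological field theory \cite{AN}.

\begin{theorem}\label{thm:inv}
For a positive definite unimodular lattice $L$ of rank $n$, the following are equivalent:
\begin{enumerate}
\item $L$ has a characteristic vector of norm $n$;
\item $L\cong K(A)$ for a homologically finite $A$ with an involutive duality;
\item there is such an $A$ which is Koszul, of global dimension at most eight.
\end{enumerate}
If $L$ is even of rank $24$, these hold, with $A$ Koszul of global dimension four.
\end{theorem}

\begin{proof}
For $n\le7$ take $A=R$. Otherwise, $(1)\Rightarrow(3)$ and the last statement follow from Proposition~\ref{prop:reach}(2) and (3), together with Proposition~\ref{prop:alg} and Lemma~\ref{lem:dual}(1). It remains to prove $(2)\Rightarrow(1)$.

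The minimal bimodule resolution of $A$ is finite, with terms $\mathcal P_m=A\otimes_RG_m\otimes_RA$. We may lift $\sigma$ to an involution of it, of the form $x\otimes g\otimes y\mapsto\sigma y\otimes\tau g\otimes\sigma x$. To do so, at each step use averaging to choose a stable $R$-bimodule complement to the radical of the kernel. Put
$$v_i=\tr(\sigma|e_iAe_i),\qquad\eta_i=\sum_m(-1)^m\tr(\tau|e_iG_me_i).$$

First consider the resolution $e_k\mathcal P_\bullet e_k$ of $e_kAe_k$. Its terms are sums of spaces $e_kAe_i\otimes e_iG_me_j\otimes e_jAe_k$, and only those with $i=j$ contribute to the trace. The map $x\otimes y\mapsto\sigma y\otimes\sigma x$ on $e_kAe_i\otimes e_iAe_k$ has trace $\dim e_kAe_i$. Hence
$$v=C_A(1)\,\eta.$$

Next consider $\mathcal P_\bullet/[A,\mathcal P_\bullet]$, which has terms $\bigoplus_{i,j}e_jAe_i\otimes e_iG_me_j$. The alternating trace of the involution on this complex is $v\cdot\eta$. Its homology is the Hochschild homology of $A$. By a theorem of Keller \cite{Ke}, for homologically finite $A$ this is concentrated in degree zero, with basis $e_1,\dots,e_n$. These classes are fixed by $\sigma$, so $v\cdot\eta=n$.

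Thus $u=\sum\eta_iP_i$ has norm $n$. It is characteristic because $\langle u,P_k\rangle=v_k\equiv\dim e_kAe_k\pmod2$.
\end{proof}

\begin{remark}
The proof of $(2)\Rightarrow(1)$ does not use the grading or definiteness. The norm of a characteristic vector is congruent to the signature modulo $8$ \cite[Chapter II]{MH}, so the number of negative eigenvalues of the Cartan matrix is divisible by four. In particular, the Cartan determinant conjecture, which is open in general \cite{LSZ}, holds for basic complex algebras with an anti-involution fixing a complete set of primitive orthogonal idempotents.
\end{remark}

\subsection{Algebras without duality}
Our last result needs only one-arrow algebras. Its proof is a Euclidean algorithm, close in spirit to the local factorisation of toric birational maps \cite{Ka}.

\begin{theorem}\label{thm:forms}
A bilinear form $\chi$ on $\Z^n$, not necessarily symmetric, is the Euler form of a homologically finite Koszul algebra if and only if $\det\chi=1$ and $\chi(x,x)>0$ for some $x$. If $\chi$ is symmetric and positive definite, any given primitive sublattice can be made the span of a set of indecomposable projectives.
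\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:pos} and $\langle P_1,P_1\rangle>0$. For sufficiency, let $\calM$ be the monoid generated by the matrices $x_{ij}=I+\varepsilon_i\varepsilon_j^t$, $i\neq j$. By taking $\star$-products, it is enough to find a Gram matrix of $\chi$ in $\calM$. The monoid $\calM$ is stable under transposition and under conjugation by permutations, and it contains all non-negative unitriangular integer matrices.

Start with a Gram matrix $G$ with $G_{11}>0$. Choose a lower unitriangular integer matrix $T$ such that the first column of $TG$ is positive. Among the rows with nonzero first entry, repeatedly subtract a lexicographically smaller row from a larger one, until only one such row is left. The other rows remain lexicographically positive, and we continue with them in the next column. This gives
$$TG=v\pi U,$$
where $v\in\calM$, the matrix $\pi$ is an even permutation, and $U$ is upper unitriangular. By adding large multiples of earlier columns to later ones, choose an upper unitriangular integer matrix $N$ such that $UN$ and $(T^{-1})^tN$ are both non-negative. Then
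$$N^tGN=(N^tT^{-1})\,v\pi\,(UN)\in\calM\pi.$$

The permutations $\pi$ for which $\pi\calM$ meets $\calM$ are closed under products. They include all $3$-cycles, because
$$x_{31}x_{23}x_{12}=x_{32}x_{13}x_{21}\pi_0\qquad\text{for }\pi_0(x,y,z)=(y,z,x).$$
So there is $w\in\calM$ with $\pi w\in\calM$. Then $w^tN^tGNw\in\calM$, as required.

Now let $G$ be positive definite, written in a basis which begins with a basis of the given sublattice. The change of basis $N$ preserves this property, so it suffices to arrange that $\pi=I$. Write $G=\Delta U_0$ over $\Q$, with $\Delta$ lower triangular with positive diagonal and $U_0$ upper unitriangular. Choose $T$ so that $T\Delta$ is non-negative. For $j=2,\dots,n$ in turn, run the subtractive Euclidean algorithm on the first entries $(m,c)$ of the current rows $r_1,r_j$ of $T\Delta$, ending with $(g,0)$. The new rows are
$$\beta r_1-\gamma r_j\quad\text{and}\quad(mr_j-cr_1)/g,\qquad\text{with }\beta,\gamma\ge0.$$
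By induction on $j$, the first row is non-positive outside the first column and vanishes beyond column $j$. So the new $j$-th row is non-negative, vanishes beyond column $j$, and has positive diagonal entry. At the end, the lower right block is again non-negative and lower triangular with positive diagonal. Induction on $n$ gives $TG=vU$.
\end{proof}

\begin{remark}
Three points remain open. A prescribed gluing can be realised with a duality (Theorem~\ref{thm:glue}) or without signs (Theorem~\ref{thm:forms}), but we do not know whether both are always possible at once. We do not know whether every positive definite unimodular lattice has a characteristic vector of norm $n$. Finally, Proposition~\ref{prop:dense} is not effective, so it gives no bound on the number of arrows needed for the Leech lattice in Theorems~\ref{thm:four} and~\ref{thm:inv}.
\end{remark}

\end{document}
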